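\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem*{cornn}{Corollary}
\theoremstyle{definition}
\newtheorem{rems}{Remarks}[section]

\newcommand{\mb}{\mathbb}
\newcommand{\mc}{\mathcal}
\newcommand{\un}{\underline}
\newcommand{\sm}{\setminus}
\newcommand{\ot}{\otimes}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\e}{\epsilon}
\newcommand{\ve}{\varepsilon}
\newcommand{\GL}{{\rm GL}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\wt}{{\rm wt}}
\newcommand{\rev}{{\rm rev}}

\begin{document}

\title[A short proof of a bideterminant basis theorem]{A short proof of the bideterminant basis theorem for a reductive monoid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Tange's bideterminant basis theorem for the monoid of pairs of matrices $(A,B)$ with $A^TB=AB^T$ scalar. It works over the integers and includes the dominance bound on the shapes produced by straightening. All straightening relations come from one identity for the maximal minors of two matrices with mutually orthogonal rows. Neither the classical straightening law nor any representation theory is assumed.
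\end{abstract}

\maketitle

\section*{Introduction}
Fix an infinite field $k$ and put $V=k^m$. Schur--Weyl duality for the mixed tensor space $V^{\ot r}\ot(V^*)^{\ot s}$ says that $\GL_m(k)$ and the walled Brauer algebra generate each other's centralisers. Its difficult half leads to the monoid scheme $M$ of pairs $(A,B)$ of $m\times m$ matrices for which $A^TB=AB^T$ is a scalar matrix $d\cdot1$. Tange \cite[Thm.~3.1]{T} proved that the standard rational bideterminants, multiplied by the powers of $d$, form a basis of the coordinate ring of $M$ over $\mb Z$, and that straightening can only lower the shape in the dominance order. His proof rests on three things:
\begin{enumerate}[$\bullet$]
\item the straightening law for a generic matrix \cite{DRS}, in the refined form of \cite{DeCEP};
\item the work of Oehms \cite{Oe} on the symplectic monoid, namely straightening in an exterior algebra and the semi-invariance of the divided powers of the symplectic form;
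\item a dimension count over $\mb C$, by complete reducibility and the results of Stembridge \cite{St}.
\end{enumerate}
Dipper, Doty and Stoll \cite[Thm.~6.9]{DDS} obtained a quantum version of the basis. They start from the basis theorem for a generic quantum matrix and add a second straightening procedure, carried out modulo the analogue of $d$.

We prove both parts of Tange's theorem from the Laplace expansion and the Cauchy--Binet formula. There are two simplifications. The first is to write the defining equation as
$$\begin{pmatrix}B&-d\cdot1\end{pmatrix}\begin{pmatrix}A&1\end{pmatrix}^T=0 .$$
An identity for two matrices with product zero then gives the relations between minors of $A$ and minors of $B$ exactly, with all their terms in $d$. The same identity, applied to two other products that vanish trivially, gives the classical relations for $A$ and for $B$. The second is to regard a bideterminant as a word in the minors, which is never sorted by size. Every relation moves boxes towards the beginning of the word, so a single induction gives both the spanning property and the dominance bound.

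Several ingredients are known, and we reprove them for completeness. The identity just mentioned, Lemma~\ref{lem.exchange}, is a form of the relations of De Concini and Strickland \cite{DeCS} for varieties of complexes. For its use modulo $d$ see \cite{Str}, \cite{DDS} and \cite[Rem.~3.1.1]{T}; the last of these chooses the index sets as we do. Bordering a matrix to turn its minors into maximal minors is classical, and complementing columns goes back to \cite{St}. For linear independence we combine Jacobi's theorem on complementary minors, used for this purpose in \cite{DDS}, with the leading monomial argument of Swan \cite[Sect.~5]{Sw}. What appears to be new is the uniform relation of Proposition~\ref{prop.relation} and the resulting proof of the bound on shapes.

Section~\ref{s.prelim} contains the definitions and translates rational bitableaux into words. Section~\ref{s.straightening} treats straightening, and Section~\ref{s.basis} completes the proof of the theorem. Nothing after that proof is needed for it. We go on to recover the bases for $\GL_m$ and for the noninvertible elements of $M$ and, in Section~\ref{s.centraliser}, the difficult half of the duality.

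\section{Preliminaries}\label{s.prelim}
We fix $m\ge1$, write $\un a=\{1,\ldots,a\}$, and denote the complement of $I\subseteq\un m$ by $I^c$. For a matrix $Z$ over a commutative ring, $Z[I,J]$ is the submatrix with rows $I$ and columns $J$, both in increasing order, and $Z_{I,J}$ is its determinant. The empty determinant is $1$. If $I$ consists of all rows, we write $Z_J$ for $Z_{I,J}$. The values of the signs written $\pm$ will never matter.

Let $X=(x_{ij})$ and $Y=(y_{ij})$ be $m\times m$ matrices of indeterminates. The coordinate ring $\mc A$ of $M$ over $\mb Z$ is the quotient of $\mb Z[x_{ij},y_{ij}]$ by the ideal generated by the elements
\begin{equation}\label{eq.ideal}
\delta_{iu}(X^TY)_{jv}-\delta_{jv}(XY^T)_{iu}\,,\qquad i,j,u,v\in\un m .
\end{equation}
These relations say that $X^TY=XY^T=d\cdot1$ for an element $d\in\mc A$. We grade $\mc A$ by $\deg x_{ij}=(1,0)$ and $\deg y_{ij}=(0,1)$, so $\deg d=(1,1)$. Transposing both $X$ and $Y$ defines an automorphism $\tau$ of $\mc A$ which fixes $d$.

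A {\it weight} is an element of $\mb Z^m$, and it is {\it dominant} if it is weakly decreasing. We write $|\lambda|$ for the sum of the entries of $\lambda$ and $\lambda^\rev$ for the reversed tuple. In the {\it dominance order}, $\mu\le\lambda$ means that $|\mu|=|\lambda|$ and $\mu_1+\cdots+\mu_a\le\lambda_1+\cdots+\lambda_a$ for all $a$. Conjugation reverses this order on the partitions of a given number \cite[I.1.11]{Mac}. A dominant weight has a unique expression $\lambda=\lambda^1-(\lambda^2)^\rev$ with partitions $\lambda^1,\lambda^2$ whose lengths add up to at most $m$. We identify $\lambda$ with the pair $(\lambda^1,\lambda^2)$. For $I\subseteq\un m$, let $\ve_I\in\mb Z^m$ be the indicator vector of $I$.

A {\it rational tableau} of shape $(\lambda^1,\lambda^2)$ is a pair $T=(T^1,T^2)$ of fillings of the two Young diagrams with elements of $\un m$. The $i^{\rm th}$ entry of its weight $\wt(T)$ is the number of occurrences of $i$ in $T^1$ minus the number in $T^2$. Following \cite{St}, we call $T$ {\it standard} if $T^1$ and $T^2$ increase strictly down columns and weakly along rows, and their first columns $C^1$ and $C^2$ satisfy
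\begin{equation}\label{eq.standard}
|C^1\cap\un a|+|C^2\cap\un a|\le a\qquad\text{for all }a\in\un m .
\end{equation}
The case $a=m$ shows that the shape is then a dominant weight. In \cite{T} any linear order on $\un m$ is allowed in this definition. Using the natural order loses nothing, since a permutation of $\un m$, applied to all indices, gives an automorphism of $\mc A$ fixing $d$.

A {\it rational bitableau} is a pair $(S,T)$ of rational tableaux of the same shape. Its weight is $(-\wt(S),\wt(T))$, and it is standard if $S$ and $T$ are. Each column of $S^1$, with the corresponding column of $T^1$, lists the rows and columns of a minor of $X$. In the same way $S^2$ and $T^2$ give minors of $Y$. The product of all these minors is the {\it bideterminant} $(S\,|\,T)\in\mc A$, which has degree $(|\lambda^1|,|\lambda^2|)$.

We now put the minors of $X$ and $Y$ on the same footing. For $I,J\subseteq\un m$ with $|I|=|J|$ define
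$$[I\,|\,J]_+=X_{I,J}\qquad\text{and}\qquad[I\,|\,J]_-=Y_{I^c,J^c}\,.$$
Let $q,p\ge0$ and $N=q+p$. A {\it word of type $(q,p)$} is a sequence $w$ of such pairs $(I_1,J_1),\ldots,(I_N,J_N)$. Its value is
$$[w]=\prod_{l\le q}[I_l\,|\,J_l]_-\ \prod_{l>q}[I_l\,|\,J_l]_+\,.$$
Write $I\sqsubseteq I'$ if $|I\cap\un a|\ge|I'\cap\un a|$ for all $a\in\un m$. This holds precisely when the increasing columns $I$ and $I'$, placed side by side in this order, form a Young tableau with weakly increasing rows. We call $w$ {\it standard} if $I_1\sqsubseteq\cdots\sqsubseteq I_N$ and $J_1\sqsubseteq\cdots\sqsubseteq J_N$.

Consider the rational bitableaux $(S,T)$ with strictly increasing columns in which $S^1$ has at most $p$ columns and $S^2$ at most $q$. We add empty columns on the right until these numbers are reached. The {\it word of $(S,T)$} is then defined as follows: $I_{q+l}$ is the $l^{\rm th}$ column of $S^1$, $I_{q+1-l}$ is the complement of the $l^{\rm th}$ column of $S^2$, and the $J_l$ are obtained likewise from $T$.

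\begin{lem}\label{lem.words}
Let $w$ be the word of $(S,T)$, and put $(q^m)=(q,\ldots,q)\in\mb Z^m$.
\begin{enumerate}[{\rm(i)}]
\item We have $[w]=(S\,|\,T)$. The standard bitableaux under consideration correspond bijectively to the standard words of type $(q,p)$.
\item We have $\sum_l\ve_{I_l}=\wt(S)+(q^m)$ and $\sum_l\ve_{J_l}=\wt(T)+(q^m)$.
\item If the shape of $(S,T)$ is a dominant weight $\lambda$, then $(|I_1|,\ldots,|I_N|)$ is the partition conjugate to $\lambda+(q^m)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i).\ Complementation reverses $\sqsubseteq$, and \eqref{eq.standard} says that $(C^2)^c\sqsubseteq C^1$.\\
(ii).\ This follows from $\ve_{C^c}=(1^m)-\ve_C$.\\
(iii).\ The sequence decreases weakly, because the lengths of $\lambda^1$ and $\lambda^2$ add up to at most $m$. Its conjugate is the sum of the $\ve_{\un c}$ with $c$ running through the sequence. A column of length $b$ contributes $\ve_{\un b}$ if it belongs to $\lambda^1$, and $(1^m)-(\ve_{\un b})^\rev$ if it belongs to $\lambda^2$.
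\end{proof}

\section{Rational straightening}\label{s.straightening}

\begin{lem}[cf.~\cite{DeCS}]\label{lem.exchange}
Let $Q$ and $P$ be matrices with $n$ columns over a commutative ring such that $QP^T=0$. Let $Q_A$ and $P_B$ be maximal minors, and assume that $|A\cap\un a|+|B\cap\un a|>a$ for some $a\in\un n$. Then
$$Q_AP_B=\sum\pm\,Q_{(A\sm E)\cup H}\,P_{(B\sm E)\cup H}\,,$$
summed over all $\emptyset\ne E\subseteq A\cap B\cap\un a$ and $H\subseteq\un n\sm(A\cup B\cup\un a)$ with $|E|=|H|$.
\end{lem}

\begin{proof}
Put $C=A\cap B\cap\un a$, $c=|C|$, $K=\un a\sm(A\cup B)$ and $K'=\un n\sm K$. The assumption says that $|K|<c$. Below, $L$ runs through the $c$-element subsets of $K'$. If $D$ and $D'$ are sets of $c$ rows of $Q$ and $P$ respectively, then the Cauchy--Binet formula and $QP^T=0$ give
\begin{equation}\label{eq.CB}
\begin{split}
\sum_LQ_{D,L}P_{D',L}&=\det\big(Q[D,K']\,P[D',K']^T\big)\\
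&=\det\big(-Q[D,K]\,P[D',K]^T\big)=0 .
\end{split}
\end{equation}
The last determinant vanishes because $|K|<c$.

Let $\alpha(L)$ be the determinant of the columns $L$ of $Q$ followed by its columns $A\sm C$. Define $\beta(L)$ in the same way from $P$ and $B$. By Laplace expansion along the first $c$ columns, $\alpha(L)$ is a linear combination of the $Q_{D,L}$ and $\beta(L)$ is one of the $P_{D',L}$, with coefficients independent of $L$. So \eqref{eq.CB} implies $\sum_L\alpha(L)\beta(L)=0$. If $L$ meets $A\sm C$ or $B\sm C$, then a column is repeated and the term is zero. The term with $L=C$ is $\pm Q_AP_B$. The remaining $L$ are the sets $(C\sm E)\cup H$ with $E$ and $H$ as stated.
\end{proof}

\begin{prop}\label{prop.relation}
Let $(\e,\e')$ be $(+,+)$, $(-,-)$ or $(-,+)$. Put $\kappa=1$ in the first two cases and $\kappa=d$ in the third. Assume that $|J\cap\un a|<|J'\cap\un a|$ for some $a\in\un m$. Then we have in $\mc A$
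\begin{equation}\label{eq.relation}
[I\,|\,J]_\e\,[I'\,|\,J']_{\e'}=\sum\pm\,\kappa^{|G|}\,[I\cup G\,|\,(J\sm F)\cup E]_\e\,[I'\sm G\,|\,(J'\sm E)\cup F]_{\e'}\,,
\end{equation}
summed over all
$$\emptyset\ne E\subseteq(J'\sm J)\cap\un a\,,\qquad F\subseteq(J\sm J')\sm\un a\,,\qquad G\subseteq I'\sm I$$
with $|E|=|F|+|G|$.
\end{prop}

\begin{proof}
For $K,L\subseteq\un m$ put $\la K,L\ra=K\cup(m+L)\subseteq\un{2m}$. We apply Lemma~\ref{lem.exchange} with $n=2m$, $B=\la J',(I')^c\ra$ and the following data.
$$\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c}
(\e,\e')&Q&P&A\\\hline
(+,+)&(\,1\ \ {-X^T}\,)&(\,X\ \ 1\,)&\la J^c,I\ra\\
(-,-)&(\,Y\ \ 1\,)&(\,1\ \ {-Y^T}\,)&\la J^c,I\ra\\
(-,+)&\text{rows $I^c$ of }(\,Y\ \ {-d\cdot1}\,)&(\,X\ \ 1\,)&\la J^c,\emptyset\ra
\end{array}$$
The equation $QP^T=0$ is trivial in the first two cases, and in the third it follows from $YX^T=d\cdot1$. Furthermore,
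$$|A\cap\un a|+|B\cap\un a|=a-|J\cap\un a|+|J'\cap\un a|>a .$$
The sets $E$ of the lemma are those in the statement. The sets $H$ are the $\la F,G\ra$ with $F$ and $G$ as in the statement, except that in the third case $G$ may be any subset of $I'$ of the right size.

We evaluate the maximal minors by expanding along the columns from the scalar blocks. In all three cases
$$P_{(B\sm E)\cup H}=\pm[I'\sm G\,|\,(J'\sm E)\cup F]_{\e'}\,,$$
and, provided $G\cap I=\emptyset$,
$$Q_{(A\sm E)\cup H}=\pm\kappa^{|G|}\,[I\cup G\,|\,(J\sm F)\cup E]_\e\,.$$
For empty $E,F,G$ these formulas identify $Q_AP_B$, up to sign, with the left side of \eqref{eq.relation}. Finally, if $G$ meets $I$ in the third case, then the minor of $Q$ has a zero column and the term drops out.
\end{proof}

\begin{prop}\label{prop.straighten}
Let $w=((I_l,J_l))_l$ be any word of type $(q,p)$. Then $[w]$ is a $\mb Z$-linear combination of elements $d^t[\tilde w]$, where $t\ge0$ and $\tilde w=((\tilde I_l,\tilde J_l))_l$ is a standard word of type $(q,p)$ such that
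\begin{enumerate}[{\rm(a)}]
\item $\sum_l\ve_{\tilde I_l}=\sum_l\ve_{I_l}$ and $\sum_l\ve_{\tilde J_l}=\sum_l\ve_{J_l}$,
\item $\sum_{l\le j}\big(|\tilde I_l|-|I_l|\big)$ is nonnegative for all $j$, and equals $t$ for $j=q$.
\end{enumerate}
\end{prop}

\begin{proof}
For $I\subseteq\un m$ put $h(I)=\sum_{i\in I}(m+1-i)$. We use induction on the nonnegative integer $h(w)=\sum_ll\,\big(h(I_l)+h(J_l)\big)$. There is nothing to prove if $w$ is standard. Otherwise $J_j\not\sqsubseteq J_{j+1}$ or $I_j\not\sqsubseteq I_{j+1}$ for some $j$. In the first case we apply \eqref{eq.relation} to the factors in positions $j$ and $j+1$. In the second we apply the image of \eqref{eq.relation} under $\tau$, which exchanges the roles of the $I$'s and $J$'s.

In each resulting word, $E$ and $G$ have moved from position $j+1$ to position $j$, and $F$ has moved the other way. So the sums in (a) are unchanged. The $j^{\rm th}$ partial sum of the sizes rises by $|G|$, and the other partial sums are unchanged. The coefficient is $\pm d^{|G|}$ if $j=q$ and $\pm1$ otherwise. Lastly, $h(w)$ drops by $h(G)+h(E)-h(F)$. This number is positive, since $E\ne\emptyset$, $|E|\ge|F|$, and the elements of $E$ are smaller than those of $F$. The induction hypothesis now gives the result.
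\end{proof}

\begin{rems}
1.~For $m=2$, examples of the cases $(+,+)$ and $(-,+)$ of \eqref{eq.relation} are $x_{12}x_{21}=x_{11}x_{22}-\det X$ and $y_{11}x_{11}=d-y_{12}x_{12}$. In both, the first term on the right has $G=\emptyset$ or the second has, and the other term has $F=\emptyset$.\\
2.~The sizes in an intermediate word need not decrease, so such a word need not have a shape. Only the first and last words will be read as bitableaux.
\end{rems}

\section{The bideterminant basis}\label{s.basis}
Let $R$ be a nonzero commutative ring and let $Z=(z_{ij})$ be an $m\times m$ matrix of indeterminates, so that $R[\GL_m]=R[z_{ij}][\det(Z)^{-1}]$. There is a homomorphism of $R$-algebras
$$\rho:R\ot\mc A\to R[\GL_m],\qquad X\mapsto Z,\quad Y\mapsto(Z^{-1})^T,\quad d\mapsto1 .$$

\begin{lem}[cf.~\cite{DDS}, \cite{Sw}]\label{lem.indep}
The elements $\rho((S\,|\,T))$, with $(S,T)$ a standard rational bitableau, are linearly independent over $R$.
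\end{lem}

\begin{proof}
Left multiplication by $Z$ sends the columns $e_j$, $j\in J$, and $Z^{-1}e_i$, $i\in I^c$, to the columns $Ze_j$ and $e_i$. Taking determinants gives Jacobi's identity $\det(Z)\,(Z^{-1})_{J^c,I^c}=\pm Z_{I,J}$. So a word $w$ of type $(q,p)$ satisfies
\begin{equation}\label{eq.jacobi}
\det(Z)^q\rho([w])=\pm\prod_lZ_{I_l,J_l}\,.
\end{equation}
By Lemma~\ref{lem.words}(i), finitely many standard bitableaux can be represented by distinct standard words of one type. It therefore suffices to show that the products in \eqref{eq.jacobi} are independent as $w$ runs through the standard words of a fixed type.

Substitute $Z=U^TU'$, where $U=(u_{ij})$ and $U'=(u'_{ij})$ are $m\times m$ matrices of new indeterminates. Order the monomials lexicographically with
$$u_{11}>u_{12}>\cdots>u_{1m}>u_{21}>\cdots>u_{mm}>u'_{11}>u'_{12}>\cdots>u'_{mm}\,.$$
Let $I=\{i_1<\cdots<i_c\}$ and $J=\{j_1<\cdots<j_c\}$. By Cauchy--Binet, $Z_{I,J}=\sum_KU_{K,I}U'_{K,J}$. The leading term comes from $K=\un c$ and equals $\prod_{a\le c}u_{ai_a}u'_{aj_a}$. Hence the leading term of $\prod_lZ_{I_l,J_l}$ has coefficient $1$, and it records the multiset of entries in each row of the two tableaux with columns $I_1,\ldots,I_N$ and $J_1,\ldots,J_N$. If $w$ is standard, these rows increase weakly, so the leading term determines $w$. Polynomials with distinct leading monomials and leading coefficients $1$ are independent.
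\end{proof}

\begin{thm}[{\cite[Thm.~3.1]{T}}]\label{thm.main}\
\begin{enumerate}[{\rm(i)}]
\item Let $(S,T)$ be a rational bitableau whose shape is a dominant weight $\lambda$. Then $(S\,|\,T)$ is a $\mb Z$-linear combination of elements $d^t(\tilde S\,|\,\tilde T)$, $t\ge0$, where $(\tilde S,\tilde T)$ is standard, has the same weight as $(S,T)$, and has a shape $\mu\le\lambda$ with $|\mu^1|=|\lambda^1|-t$ and $|\mu^2|=|\lambda^2|-t$.
\item The ring $\mc A$ is free over $\mb Z$, with a basis consisting of the $d^t(S\,|\,T)$ for $t\ge0$ and $(S,T)$ standard.
\end{enumerate}
\end{thm}

\begin{proof}
(i).\ A repeated entry in a column makes $(S\,|\,T)$ zero, and reordering a column only affects the sign. So we may assume that the columns increase strictly. Apply Proposition~\ref{prop.straighten} to the word $w$ of $(S,T)$, of type $(q,p)$ say. By Lemma~\ref{lem.words}(i), each $\tilde w$ is the word of a standard bitableau $(\tilde S,\tilde T)$, whose shape we call $\mu$. By (a) and Lemma~\ref{lem.words}(ii), it has the weight of $(S,T)$. By (a) and (b), the partition $(|\tilde I_l|)_l$ dominates the partition $(|I_l|)_l$. Conjugating and using Lemma~\ref{lem.words}(iii), we get $\mu+(q^m)\le\lambda+(q^m)$, that is, $\mu\le\lambda$. Finally, $|\lambda^1|=\sum_{l>q}|I_l|$ and $|\lambda^2|=qm-\sum_{l\le q}|I_l|$, and likewise for $\mu$. So the last two equations follow from (b) for $j=q$, as the total size is unchanged.\\
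(ii).\ Every monomial in the $x_{ij}$ and $y_{ij}$ is the value of a word, so the given elements span $\mc A$ by Proposition~\ref{prop.straighten}. They are homogeneous, and among those of a fixed degree the bitableau determines $t$. As $\rho(d)=1$, those of a fixed degree are independent by Lemma~\ref{lem.indep}.
\end{proof}

The following consequences are also due to Tange \cite[Sect.~3]{T}.

\begin{cornn}
Let $k$ be any field and put $\mc A_k=k\ot\mc A$.
\begin{enumerate}[{\rm(i)}]
\item The images of the standard bideterminants form a basis of $\mb Z[\GL_m]$.
\item The map $\rho$ is injective on each graded piece $\mc A_k^{r,s}$, and $\mc A_k$ is a domain.
\item The ring $\mc A_k/(d)$ is reduced and has the standard bideterminants as a basis.
\end{enumerate}
\end{cornn}

\begin{proof}
(i).\ The map $\rho$ is onto, since $\rho(\det Y)=\det(Z)^{-1}$. Now use Theorem~\ref{thm.main}(ii) and Lemma~\ref{lem.indep}.\\
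(ii).\ Injectivity follows from Lemma~\ref{lem.indep} with $R=k$, as in the proof of the theorem. So a product of nonzero homogeneous elements is nonzero, and a $\mb Z^2$-graded ring with this property is a domain.\\
(iii).\ The ideal $(d)$ is spanned by the basis elements with $t\ge1$, which gives the basis. Its radical is homogeneous. So it suffices to show that $f^n\notin(d)$ for all $n\ge1$ when $f\ne0$ is a linear combination of standard bideterminants of one degree. For $0\ne g\in\mc A_k^{r,s}$, let ${\rm in}(g)$ be the leading monomial of $\det(Z)^s\rho(g)$ at $Z=U^TU'$. This is multiplicative. By the proof of Lemma~\ref{lem.indep}, with words of type $(s,r)$, it takes distinct values on the basis of $\mc A_k^{r,s}$. So ${\rm in}(f)={\rm in}(b)$ for a standard bideterminant $b$, and ${\rm in}(f^n)={\rm in}(b^n)$. Repeating each column $n$ times shows that $b^n$ is a standard bideterminant. It must then occur in the expansion of $f^n$, so $f^n\notin(d)$.
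\end{proof}

\begin{rems}
1.~The zeros of $d$ are the noninvertible elements of $M$, so (iii) gives a basis for the coordinate ring of that variety.\\
2.~For words with $q=0$ only the case $(+,+)$ of Proposition~\ref{prop.relation} occurs, and this holds in $\mb Z[x_{ij}]$. The argument thus also proves the classical basis theorem \cite{DRS} and its dominance refinement \cite{DeCEP}.
\end{rems}

\section{The double centraliser theorem}\label{s.centraliser}
Let $k$ be an infinite field, $V=k^m$ and $W=V^{\ot r}\ot(V^*)^{\ot s}$. Let $\mc B$ be the algebra of endomorphisms of $W$ generated by the place permutations from $\Sym_r\times\Sym_s$ and, if $r,s\ge1$, by the map $v\ot f\mapsto f(v)\sum_le_l\ot e_l^*$ on the first factors $V$ and $V^*$. This is the image of the walled Brauer algebra. That $\mc B$ is the centraliser of $\GL_m(k)$ follows from classical invariant theory and does not involve the basis, see \cite[Sect.~4]{T}. The other half of the duality was first proved in \cite{DDS}. We deduce it along the lines of \cite{T}.

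\begin{thm}
The centraliser of $\mc B$ is spanned by the image of $\GL_m(k)$.
\end{thm}

\begin{proof}
The generators of $\mc B$ commute with $\GL_m(k)$. Conversely, let $\varphi$ commute with $\mc B$. Write its matrix entries as $\varphi_{iu,jv}$, with $i,j\in\un m^r$ and $u,v\in\un m^s$. Since $\varphi$ commutes with the place permutations,
$$x_{i_1j_1}\cdots x_{i_rj_r}\,y_{u_1v_1}\cdots y_{u_sv_s}\mapsto\varphi_{iu,jv}$$
is a well-defined linear form on the polynomials of degree $(r,s)$, and it determines $\varphi$. The remaining generator has matrix $(\delta_{i_1u_1}\delta_{j_1v_1})$ on the two factors on which it acts. Commuting with it therefore says that the form kills all multiples of degree $(r,s)$ of the elements \eqref{eq.ideal}. So $\varphi$ defines a linear form on the finite-dimensional space $\mc A_k^{r,s}$. The form defined by $g\in\GL_m(k)$ is $f\mapsto\rho(f)(g)$. Since $k$ is infinite, part (ii) of the corollary shows that no nonzero $f$ is killed by all these forms. Hence they span the dual of $\mc A_k^{r,s}$, and $\varphi$ lies in the span of the $g$.
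\end{proof}

\end{document}
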